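# On the spin norm and the unitarily small convex hull

Claude

*Autonomous unpublished manuscript*

### Table of Contents

Introduction
1. Projections on zonotopes
2. The spin norm of a $K$-type
3. The spin-lowest $K$-types of a representation
4. Relation to the Dirac series

References

### Introduction

Let $G$ be a connected real reductive group in Harish-Chandra's class, linear or not, with maximal compact subgroup $K$. Through Parthasarathy's Dirac inequality [11], each $K$-type of an irreducible unitary representation bounds the length of the infinitesimal character. The best bound that one $K$-type can give is its *spin norm* [5]. To get the most from the inequality, one must minimize the spin norm over infinitely many $K$-types.

Work of Dong [6], [7] suggests that this minimization is controlled by the unitarily small convex hull of Salamanca-Riba and Vogan [13]. We prove this for every $G$, in two forms. The spin norm increases strictly along Vogan's pencils outside the hull (Corollary 0.2). The minimum for any irreducible representation, unitary or not, is attained only in an explicit finite set of $K$-types (Theorem 0.3).

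The group $\mathrm{SL}(3,\mathbb R)$ shows what to expect. The highest weights for $K=\mathrm{SO}(3)$ are the integers $\mu\ge0$, and the spin norm of $\mu$ is $|\mu-\frac32|+\frac12$. The unitarily small ones are $0,1,2,3$. Along the pencil $0,2,4,6,\dots$ the spin norm takes the values $2,1,3,5,\dots$. It may fall inside the hull, but it rises outside. In a spherical principal series the minimum occurs at $\mu=2$, which is not the lowest $K$-type but is still unitarily small.

We now fix notation. Let $\mathfrak g=\mathfrak k+\mathfrak p$ be the complexified Cartan decomposition and $T\subset K$ a maximal torus. An invariant form makes $V=i\mathfrak t_0^*$ a Euclidean space. For a $T$-stable subspace $\mathfrak s\subset\mathfrak g$, let $\Delta(\mathfrak s)\subset V$ be its nonzero weights, counted with multiplicity. Write $2\rho(A)$ for the sum of a collection $A$ of weights, and $2\rho(\mathfrak s)$ for $2\rho(\Delta(\mathfrak s))$.

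Fix positive roots for $\mathfrak k$, with half sum $\rho_c$. The word *dominant* refers to this choice, and $\{x\}$ is the dominant conjugate of $x$ under the Weyl group $W_K$. We identify the $K$-type $E_\mu$ with its highest weight $\mu$.

The set $\Delta(\mathfrak g)$ is a possibly nonreduced root system. Each closed Weyl chamber $C$ for it determines half sums $\rho(C)$ and $\rho_n(C)$ of the positive elements of $\Delta(\mathfrak g)$ and $\Delta(\mathfrak p)$. The spin norm of a dominant weight is

$$\|\mu\|_{\rm spin}=\min_C\,\bigl|\{\mu-\rho_n(C)\}+\rho_c\bigr|,\tag{0.1}$$

where $C$ runs over the chambers consisting of dominant weights. For a nonzero $(\mathfrak g,K)$-module $X$, let $\|X\|_{\rm spin}$ be the least spin norm of a $K$-type of $X$. The $K$-types attaining it are called *spin-lowest*.

When $\Delta(\mathfrak s)$ is stable under negation, define the zonotope

$$P_{\mathfrak s}=\Bigl\{\sum_{\alpha\in\Delta(\mathfrak s)}b_\alpha\alpha\ \Big|\ 0\le b_\alpha\le\tfrac12\Bigr\}.\tag{0.2a}$$

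The *unitarily small convex hull* is $2P_{\mathfrak p}$. The main construction of [13] attaches to $\mu$ a weight $\lambda_u(\mu)$: choose $C$ containing $\mu+2\rho_c$, and project $\mu+2\rho_c-2\rho(C)$ on $C$. We will check in Proposition 1.3 that

$$\lambda_u(\mu)=\mu-(\text{the point of }2P_{\mathfrak p}\text{ nearest to }\mu).\tag{0.2b}$$

One calls $\mu$ *u-small* if $\lambda_u(\mu)$ is orthogonal to all roots, and *u-large* otherwise. For semisimple $G$, u-small means $\mu\in2P_{\mathfrak p}$.

Any $\lambda\in V$ defines a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l+\mathfrak u$, with

$$\Delta(\mathfrak l)=\{\alpha\mid\langle\alpha,\lambda\rangle=0\},\qquad \Delta(\mathfrak u)=\{\alpha\mid\langle\alpha,\lambda\rangle>0\}.\tag{0.3}$$

We write $L\subset G$ for the Levi subgroup. In each statement below, $\mathfrak l$ and $\mathfrak u$ are those of the weight called $\lambda$.

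**THEOREM 0.1.** *Let $\mu$ be dominant and $\lambda=\lambda_u(\mu)$. If $\Sigma\subset\Delta(\mathfrak u\cap\mathfrak p)$ and $\mu-2\rho(\Sigma)$ is dominant, then*

$$\|\mu-2\rho(\Sigma)\|_{\rm spin}^2\le\|\mu\|_{\rm spin}^2-2\langle\lambda,2\rho(\Sigma)\rangle.$$

For simple $G$, Vogan [16] showed that the $K$-types of an infinite-dimensional irreducible module form a union of *pencils* $\{\mu+n\beta\mid n\ge0\}$, with $\beta$ a highest weight of $\mathfrak p$. There is only one such $\beta$ unless $G/K$ is Hermitian symmetric.

**COROLLARY 0.2.** *Let $\mathfrak g_0$ be simple and noncompact, and let $\mu$ be u-large. Some highest weight $\beta$ of $\mathfrak p$ satisfies $\langle\lambda_u(\mu),\beta\rangle>0$; so the condition is automatic when $G/K$ is not Hermitian. For any such $\beta$:*

a) *If $\mu-\beta$ is dominant, then $\|\mu-\beta\|_{\rm spin}<\|\mu\|_{\rm spin}$.*

b) *The sequence $\|\mu+n\beta\|_{\rm spin}$, $n\ge0$, is strictly increasing.*

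Both results are proved in Section 2. This monotonicity has been established one family at a time. Dong treated the complex groups in [6], and in [7, Theorem C] a list of real forms including the non-Hermitian exceptional ones. Dong and Ying recently added $\mathrm{Sp}(p,q)$ in [8]; see [18] for an application. We know of no earlier proof covering the groups $\mathrm{SO}_0(p,q)$. Corollary 0.2 settles the question for all real forms, without classification or computation.

Pencils compare only certain $K$-types with one another, and the next theorem compares them all. For an irreducible $(\mathfrak g,K)$-module $X$, let $\lambda_u(X)$ be the value of $\lambda_u$ on a lowest $K$-type. By [13, Lemma 5.5], this is the unique shortest weight among the $\lambda_u(\mu)$ with $\mu$ a $K$-type of $X$.

**THEOREM 0.3.** *Every spin-lowest $K$-type $\mu$ of an irreducible $(\mathfrak g,K)$-module $X$ satisfies $\lambda_u(\mu)=\lambda_u(X)$. In particular, if $X$ has a u-small $K$-type, then all its spin-lowest $K$-types are u-small.*

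The proof occupies Section 3. Only finitely many $K$-types have a given value of $\lambda_u$, and they alone determine $\|X\|_{\rm spin}$.

**COROLLARY 0.4.** *Let $G$ be semisimple and $X$ irreducible and unitary, with nonzero Dirac cohomology. Either every spin-lowest $K$-type of $X$ is u-small, or $X$ is cohomologically induced, in the good range, from a unitary representation of a proper Levi subgroup.*

This is proved in Section 4. It gives, for connected semisimple groups, the conjecture of [4] that the scattered members of the Dirac series have u-small spin-lowest $K$-types. For linear groups Corollary 0.4 can also be deduced from the FPP theorem of Davis and Mason-Brown [3], whose proof uses Hodge modules. That theorem concerns unitary representations and does not give Theorem 0.3.

The idea we take from [13] is to sort $K$-types by a nearest-point projection, which goes back to Carmona [2]. The new observation is that the best chamber in (0.1) is always compatible with this projection (Theorem 2.2).

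## 1. Projections on zonotopes

For a compact convex set $P\subset V$, let $P^\lambda$ be the face on which $\langle\,\cdot\,,\lambda\rangle$ is largest. Faces add: $(P+Q)^\lambda=P^\lambda+Q^\lambda$.

**LEMMA 1.1.** *Every $x\in V$ has a unique expression $x=\lambda+a$ with $a\in P^\lambda$. Write $\lambda=R_P(x)$.*

a) *The point $a$ is the point of $P$ nearest to $x$.*

b) $\langle R_P(x)-R_P(x'),\,x-x'\rangle\ge|R_P(x)-R_P(x')|^2$.

c) *If $P$ is $W_K$-stable, then $R_P$ commutes with $W_K$ and preserves dominance.*

*Proof.* The nearest point $a$ is characterized by $\langle x-a,b-a\rangle\le0$ for all $b\in P$, which says that $a\in P^{x-a}$. This gives the first assertion and (a).

If $x=\lambda+a$ and $x'=\lambda'+a'$ are two such expressions, then $\langle\lambda,a-a'\rangle\ge0$ and $\langle\lambda',a'-a\rangle\ge0$. Adding them gives (b).

Equivariance in (c) follows from uniqueness. Taking $x'=s_\delta x$ in (b), for a root $\delta$ of $\mathfrak k$, gives $\langle\lambda,\delta\rangle\langle x,\delta\rangle\ge\langle\lambda,\delta\rangle^2$. So $\langle\lambda,\delta\rangle<0$ forces $\langle x,\delta\rangle<0$. $\square$

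The faces of the zonotopes (0.2a) can be read off from the definition. We have $P_{\mathfrak g}=P_{\mathfrak k}+P_{\mathfrak p}$, and

$$P_{\mathfrak k}^\lambda=\rho(\mathfrak u\cap\mathfrak k)+P_{\mathfrak l\cap\mathfrak k},\qquad P_{\mathfrak p}^\lambda=\rho(\mathfrak u\cap\mathfrak p)+P_{\mathfrak l\cap\mathfrak p},\qquad P_{\mathfrak g}^\lambda=\rho(\mathfrak u)+P_{\mathfrak l}.\tag{1.1}$$

The vertices of $P_{\mathfrak k}$ form the orbit $W_K\rho_c$, and those of $P_{\mathfrak p}$ are the $\rho_n(C)$. The vertices of $P_{\mathfrak g}^\lambda$ are the $\rho(C)$ with $\lambda\in C$. All the $\rho(C)$ are conjugate under the Weyl group of $\Delta(\mathfrak g)$, so they have the same length. Both $\lambda$ and $\rho(\mathfrak u)$ are orthogonal to $\Delta(\mathfrak l)$.

The next lemma extends a familiar inequality of Kostant [10] from the vertices to a whole face.

**LEMMA 1.2.** *Let $v\in P_{\mathfrak g}^\lambda$.*

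a) *$\langle v,\alpha\rangle>0$ for every $\alpha\in\Delta(\mathfrak u)$.*

b) *$|v-2\rho(A)|\le|v|$ for every subcollection $A$ of $\Delta(\mathfrak u)$.*

*Proof.* Part (b) says that $2\langle v,2\rho(A)\rangle\ge|2\rho(A)|^2$. Both assertions are therefore affine conditions on $v$, and we may take $v=\rho(C)$ with $\lambda\in C$. The roots of $\mathfrak u$ are positive for $C$, which gives (a). It also gives $\rho(C)-2\rho(A)\in P_{\mathfrak g}$, and no point of $P_{\mathfrak g}$ is longer than a vertex. $\square$

**PROPOSITION 1.3.** *For dominant $\mu$, we have $\lambda_u(\mu)=R_{2P_{\mathfrak p}}(\mu)$.*

*Proof.* Put $\lambda=R_{2P_{\mathfrak p}}(\mu)$. It is dominant by Lemma 1.1(c), so $\rho_c\in P_{\mathfrak k}^\lambda$. Hence $\mu+2\rho_c-\lambda\in2P_{\mathfrak g}^\lambda$.

Now put $\lambda'=\lambda_u(\mu)$, which lies in the chamber $C$ used to define it. By [13, Corollary 1.9], $\mu+2\rho_c-\lambda'$ lies in the convex hull of the orbit of $2\rho(C)$ under the stabilizer of $\lambda'$. So it lies in $2P_{\mathfrak g}^{\lambda'}$. Uniqueness in Lemma 1.1 gives $\lambda=\lambda'$. $\square$

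From now on we use $R_{2P_{\mathfrak p}}$ to define $\lambda_u$ on all of $V$.

## 2. The spin norm of a $K$-type

The operation $x\mapsto\{x\}$ in (0.1) is easier to handle when written as a maximum. Put

$$F(x)=|\{x\}+\rho_c|=\max_{w\in W_K}|x+w\rho_c|=\max_{p\in P_{\mathfrak k}}|x+p|.\tag{2.1a}$$

This function is convex and $W_K$-invariant. On the segment from $x$ to $s_\delta x$ it is therefore at most $F(x)$:

$$F(x+m\delta)\le F(x)\qquad\bigl(\delta\in\Delta(\mathfrak k),\ 0\le m\le-\langle x,\delta^\vee\rangle\bigr).\tag{2.1b}$$

We extend the spin norm to all of $V$ by

$$\|\mu\|_{\rm spin}=\min\{F(\mu-s)\mid s\text{ a vertex of }P_{\mathfrak p}\}.\tag{2.1c}$$

A vertex attaining this minimum will be called *optimal* for $\mu$.

**LEMMA 2.1.** *A dominant weight $\mu$ has a dominant optimal vertex, and (2.1c) agrees with (0.1).*

*Proof.* Suppose that $\langle s,\delta^\vee\rangle=-m<0$ for a simple root $\delta$ of $\mathfrak k$. Then $\langle\mu-s,\delta^\vee\rangle\ge m$, and (2.1b) for the root $-\delta$ gives $F(\mu-s_\delta s)\le F(\mu-s)$. Repeating this step, we get $F(\mu-\{s\})\le F(\mu-s)$.

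The vertices appearing in (0.1) are the highest weights of the spin module [13, Lemma 7.16], so they are dominant. Every vertex is $W_K$-conjugate to one of them. $\square$

**THEOREM 2.2.** *Let $\mu\in V$ and $\lambda=\lambda_u(\mu)$. Let $s$ be optimal for $\mu$, and put $x=\mu-s$.*

a) *Both $s$ and $x-\lambda$ belong to $P_{\mathfrak p}^\lambda$.*

b) *For every $\Sigma\subset\Delta(\mathfrak u\cap\mathfrak p)$,*
$$F(x-2\rho(\Sigma))^2\le\|\mu\|_{\rm spin}^2-2\langle\lambda,2\rho(\Sigma)\rangle.$$

c) *If $\mu$ is dominant, then $\{x\}+\rho_c\in\lambda+P_{\mathfrak g}^\lambda$.*

The proof rests on the following estimate.

**LEMMA 2.3.** *Let $x\in V$ and $\lambda=R_{P_{\mathfrak p}}(x)$. Then*

$$F(x)=\max_{p\in P_{\mathfrak k}^\lambda}|x+p|,$$

*and for every $\Sigma\subset\Delta(\mathfrak u\cap\mathfrak p)$,*

$$F(x-2\rho(\Sigma))^2\le F(x)^2-2\langle\lambda,2\rho(\Sigma)\rangle.$$

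We first deduce the theorem, and then prove the lemma.

*Proof of Theorem* 2.2. Put $\lambda'=R_{P_{\mathfrak p}}(x)$, with parabolic subalgebra $\mathfrak l'+\mathfrak u'$. Write $s=\rho_n(C)$, and let $\Sigma$ be the set of weights of $\mathfrak u'\cap\mathfrak p$ that are negative for $C$.

Take $v$ in the interior of $C$, and let $C'$ be the chamber containing $\lambda'+\varepsilon v$ for small $\varepsilon>0$. In passing from $C$ to $C'$, the weights of $\mathfrak p$ that become positive are exactly those in $\Sigma$. So $s+2\rho(\Sigma)=\rho_n(C')$ is again a vertex.

If $\Sigma$ were nonempty, Lemma 2.3 would give $F(\mu-\rho_n(C'))<F(x)$, contradicting optimality. Thus $\Sigma$ is empty, and $s\in P_{\mathfrak p}^{\lambda'}$. It follows that

$$\mu-\lambda'=(x-\lambda')+s\in2P_{\mathfrak p}^{\lambda'}.$$

By uniqueness in Lemma 1.1, $\lambda'=\lambda$. This proves (a), and (b) is now Lemma 2.3.

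For (c), write $\{x\}=wx$ with $w\in W_K$. By Lemma 1.1(c), both $\lambda$ and $R_{P_{\mathfrak p}}(\{x\})=w\lambda$ are dominant, so they are equal. Hence $\{x\}\in\lambda+P_{\mathfrak p}^\lambda$. Since $\lambda$ is dominant, $\rho_c\in P_{\mathfrak k}^\lambda$, and (c) follows. $\square$

*Proof of Lemma* 2.3. Fix $\Sigma$, possibly empty. Choose a vertex $p$ of $P_{\mathfrak k}$ with

$$F(x-2\rho(\Sigma))=|x-2\rho(\Sigma)+p|.$$

The vertex $p$ is half the sum of a positive system for $\mathfrak k$. Let $\Sigma_c$ consist of the roots of $\mathfrak u\cap\mathfrak k$ that are negative for that system. By (1.1), $p'=p+2\rho(\Sigma_c)$ lies in $P_{\mathfrak k}^\lambda$. Therefore

$$x+p'=\lambda+v,\qquad v\in P_{\mathfrak p}^\lambda+P_{\mathfrak k}^\lambda=P_{\mathfrak g}^\lambda.$$

Let $A$ be the union of $\Sigma$ and $\Sigma_c$, counted with multiplicity. It is a subcollection of $\Delta(\mathfrak u)$. Using Lemma 1.2(b), we find

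$$\begin{aligned}F(x-2\rho(\Sigma))^2&=|\lambda+v-2\rho(A)|^2\\&=|\lambda|^2+2\langle\lambda,v\rangle-2\langle\lambda,2\rho(A)\rangle+|v-2\rho(A)|^2\\&\le|x+p'|^2-2\langle\lambda,2\rho(\Sigma)\rangle.\end{aligned}$$

Since $|x+p'|\le F(x)$, the inequality of the lemma follows. Taking $\Sigma$ empty gives the formula for $F(x)$. $\square$

*Proof of Theorem* 0.1. With $s$ optimal for $\mu$, (2.1c) gives $\|\mu-2\rho(\Sigma)\|_{\rm spin}\le F(\mu-s-2\rho(\Sigma))$. Apply Theorem 2.2(b). $\square$

*Proof of Corollary* 0.2. The weight $\lambda=\lambda_u(\mu)$ is dominant and nonzero. The set $\Delta(\mathfrak p)$ spans $V$ [13, Lemma 6.9] and is stable under negation. So the maximum of $\langle\lambda,\cdot\,\rangle$ on $\Delta(\mathfrak p)$ is positive. By dominance it is attained at a highest weight.

Part (a) is Theorem 0.1 with $\Sigma=\{\beta\}$. For (b), Lemma 1.1(b) gives

$$\langle\lambda_u(\mu+n\beta),\beta\rangle\ge\langle\lambda,\beta\rangle>0,$$

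so (a) applies to each $\mu+n\beta$ with $n\ge1$. $\square$

Theorem 2.2 also reduces the calculation of spin norms to the u-small case.

**COROLLARY 2.4.** *Let $\lambda=\lambda_u(\mu)$ and $\mu_L=\mu-2\rho(\mathfrak u\cap\mathfrak p)$. Writing $\|\cdot\|_{{\rm spin},L}$ for the spin norm of $L$, we have*

$$\|\mu\|_{\rm spin}^2=\|\mu_L\|_{{\rm spin},L}^2+2\langle\lambda,\rho(\mathfrak u)\rangle+|\rho(\mathfrak u)|^2.$$

*Proof.* By (1.1), $\mu_L\in\lambda+2P_{\mathfrak l\cap\mathfrak p}$. So the parameter $\lambda_u$ of $\mu_L$, computed for $L$, is again $\lambda$.

Consider the vertices $s_L$ of $P_{\mathfrak l\cap\mathfrak p}$ for which $z=\mu_L-s_L-\lambda$ lies in $P_{\mathfrak l\cap\mathfrak p}$. By Theorem 2.2(a), the optimal vertices for $\mu_L$ are among these $s_L$, and the optimal vertices for $\mu$ are among the corresponding $s=\rho(\mathfrak u\cap\mathfrak p)+s_L$. For such a pair, Lemma 2.3 and (1.1) give

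$$F(\mu-s)^2=|\lambda+\rho(\mathfrak u)|^2+\max_{p\in P_{\mathfrak l\cap\mathfrak k}}|z+p|^2.$$

The corresponding quantity for $L$ is $|\lambda|^2$ plus the same maximum. Now minimize over $s_L$. $\square$

*Example* 2.5. Let $G=\mathrm{Sp}(4,\mathbb R)$, with the coordinates of [13, Example 6.3]. Then $\rho_c=(\frac12,-\frac12)$, and the dominant vertices of $P_{\mathfrak p}$ are

$$(\tfrac32,\tfrac32),\quad(\tfrac32,-\tfrac12),\quad(\tfrac12,-\tfrac32),\quad(-\tfrac32,-\tfrac32).$$

For $\mu=(5,-1)$ we have $\lambda=(2,0)$ and $\|\mu\|_{\rm spin}^2=17$. The weights of $\mathfrak u\cap\mathfrak p$ are $(2,0)$ and $(1,1)$.

Subtracting the first, the second, or both gives squared spin norms $5$, $13$ and $5$. The bounds in Theorem 0.1 are $9$, $13$ and $5$, so equality can occur.

The other highest weight of $\mathfrak p$ is $(0,-2)$, which is orthogonal to $\lambda$. Subtracting it leaves the squared spin norm at $17$. Thus the condition on $\beta$ in Corollary 0.2 is needed in the Hermitian case.

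## 3. The spin-lowest $K$-types of a representation

Theorem 0.1 says that certain $K$-types just below a spin-lowest one are missing from $X$. We will show that this forces all lower $K$-types to be missing. Vogan argues in this way for lowest $K$-types in [15], using Lie algebra cohomology. We use instead a Koszul complex and Bott's theorem, as in the geometric method of [17]. Špenko and Van den Bergh [14] combine that method with zonotopes in invariant theory.

If $\nu$ is a character of $T$ and $\nu+\rho_c$ is regular for $\mathfrak k$, put

$$\nu^+=\{\nu+\rho_c\}-\rho_c.\tag{3.1}$$

This is the highest weight of a $K$-type.

**LEMMA 3.1.** *Let $\mu$ be a $K$-type and $\lambda=\lambda_u(\mu)$. Let $\nu=\mu-2\rho(\Sigma)$, with $\Sigma$ a nonempty subset of $\Delta(\mathfrak u\cap\mathfrak p)$. If $\nu+\rho_c$ is regular, then $\|\nu^+\|_{\rm spin}<\|\mu\|_{\rm spin}$.*

*Proof.* Choose a dominant optimal vertex $s$ for $\mu$, by Lemma 2.1. Theorem 2.2(b) gives $F(\nu-s)<\|\mu\|_{\rm spin}$.

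If $\nu$ is not dominant, choose a simple root $\delta$ of $\mathfrak k$ with $\langle\nu,\delta^\vee\rangle=-m<0$. Regularity gives $m\ge2$. Put

$$\nu'=s_\delta(\nu+\rho_c)-\rho_c=\nu+(m-1)\delta.$$

Since $s$ is dominant, $\langle\nu-s,\delta^\vee\rangle\le-m$. So $F(\nu'-s)\le F(\nu-s)$ by (2.1b). Finitely many such steps lead to $\nu^+$, and therefore $\|\nu^+\|_{\rm spin}\le F(\nu^+-s)\le F(\nu-s)$. $\square$

**PROPOSITION 3.2.** *Let $\lambda$ be dominant, and let $X$ be a $(\mathfrak g,K)$-module generated by a copy of $E_\mu$. Assume that $X$ contains none of the $K$-types*

$$(\mu-2\rho(\Sigma))^+,\qquad\emptyset\ne\Sigma\subset\Delta(\mathfrak u\cap\mathfrak p),\quad\mu-2\rho(\Sigma)+\rho_c\text{ regular}.$$

*Then every $K$-type $\mu'$ of $X$ satisfies $\langle\mu',\lambda\rangle\ge\langle\mu,\lambda\rangle$.*

*Proof.* Filter $X$ by the subspaces $U_n(\mathfrak g)E_\mu$, which are $\mathfrak k$-stable. The associated graded module $M$ has the same $K$-types as $X$. It is a $K_{\mathbb C}$-equivariant module over $\mathcal A=S(\mathfrak p)$, with a surjection

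$$\pi\colon\mathcal A\otimes E_\mu\to M.$$

We work in the derived category of $\mathcal A$-modules with a compatible algebraic action of $K_{\mathbb C}$. The modules $\mathcal A\otimes E$ are projective. So if the $K$-type $E$ does not occur in $M$, then

$$\operatorname{Hom}(\mathcal A\otimes E[i],M)=0\qquad(i\in\mathbb Z).\tag{3.2a}$$

Let $B\subset K_{\mathbb C}$ be the Borel subgroup of the negative roots, and let $\operatorname{Ind}$ be algebraic induction from $B$ to $K_{\mathbb C}$. It takes $B$-equivariant $\mathcal A$-modules to $K_{\mathbb C}$-equivariant ones. By Bott's theorem [1] and the tensor identity,

$$R\operatorname{Ind}(\mathcal A\otimes\mathbb C_\nu)=\begin{cases}\text{a shift of }\mathcal A\otimes E_{\nu^+},&\nu+\rho_c\text{ regular},\\0,&\text{otherwise}.\end{cases}\tag{3.2b}$$

There is no shift when $\nu$ is dominant.

Let $\mathfrak r\subset\mathfrak p$ be the sum of the weight spaces on which $\lambda$ is negative. It is $B$-stable because $\lambda$ is dominant. The ideal $J=\mathfrak r\mathcal A$ has a finite Koszul resolution with terms $\mathcal A\otimes\bigwedge^k\mathfrak r$, $k\ge1$. Each $\bigwedge^k\mathfrak r\otimes\mathbb C_\mu$ has a $B$-stable filtration whose quotients are characters $\mu-2\rho(\Sigma)$, with $\Sigma\subset\Delta(\mathfrak u\cap\mathfrak p)$ of cardinality $k$.

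By (3.2b), $R\operatorname{Ind}(J\otimes\mathbb C_\mu)$ is thus a finite iterated extension of shifts of modules $\mathcal A\otimes E$, where $E$ runs over the $K$-types excluded from $X$. By (3.2a), it has no nonzero morphism to $M$. In particular the composite

$$R\operatorname{Ind}(J\otimes\mathbb C_\mu)\longrightarrow\mathcal A\otimes E_\mu\xrightarrow{\ \pi\ }M$$

is zero. Taking cohomology in degree zero, we see that $\pi$ kills the image of the first map in the exact sequence

$$\operatorname{Ind}(J\otimes\mathbb C_\mu)\to\mathcal A\otimes E_\mu\to\operatorname{Ind}\bigl(S(\mathfrak p/\mathfrak r)\otimes\mathbb C_\mu\bigr).$$

So $M$ is a subquotient of the last term.

By Frobenius reciprocity, each $K$-type $E_{\mu'}$ of that term has a nonzero $B$-map to $S(\mathfrak p/\mathfrak r)\otimes\mathbb C_\mu$. The highest weight vector generates $E_{\mu'}$ under $B$, so its image is nonzero. Hence $\mu'-\mu$ is a weight of $S(\mathfrak p/\mathfrak r)$, and $\lambda$ is nonnegative on all such weights. $\square$

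*Proof of Theorem* 0.3. Let $\mu$ be spin-lowest and $\lambda=\lambda_u(\mu)$. Since $X$ is irreducible, a copy of $E_\mu$ generates it. Lemma 3.1 shows that the hypothesis of Proposition 3.2 holds. So every $K$-type $\mu'$ of $X$ satisfies $\langle\mu',\lambda\rangle\ge\langle\mu,\lambda\rangle$.

Write $\mu=\lambda+a$ and $\mu'=\lambda'+a'$, where $\lambda'=\lambda_u(\mu')$. Then $a\in2P_{\mathfrak p}^\lambda$ and $a'\in2P_{\mathfrak p}$, so $\langle a',\lambda\rangle\le\langle a,\lambda\rangle$. It follows that $\langle\lambda',\lambda\rangle\ge|\lambda|^2$, that is,

$$|\lambda'|^2\ge|\lambda|^2+|\lambda'-\lambda|^2.$$

Thus $\lambda$ is the shortest value of $\lambda_u$ on the $K$-types of $X$. This value is $\lambda_u(X)$.

For the last assertion, Schur's lemma shows that all $K$-types of $X$ have the same component orthogonal to the roots. By (0.2b), their parameters $\lambda_u$ share that component. If one $K$-type is u-small, its parameter equals this component. It is therefore the shortest, and every spin-lowest $K$-type has the same parameter. $\square$

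## 4. Relation to the Dirac series

Let $\mathfrak h\supset\mathfrak t$ be the fundamental Cartan subalgebra, and extend elements of $V$ by zero on $\mathfrak h\cap\mathfrak p$. Write $\Lambda_X\in\mathfrak h^*$ for a representative of the infinitesimal character of $X$.

We recall the reduction in [13, Theorems 2.13 and 5.4], which does not depend on the conjectures of that paper. Let $X$ be irreducible with a nondegenerate invariant Hermitian form, and put $\lambda=\lambda_u(X)$. There is an irreducible Hermitian $(\mathfrak l,L\cap K)$-module $Y$, with $\lambda_u(Y)=\lambda$, having these properties.

1. The module $X$ is a subquotient of the cohomologically induced module $\mathcal L(Y)$. In particular we may take $\Lambda_X=\Lambda_Y+\rho(\mathfrak u)$.
2. The map $\mu_L\mapsto\mu_L+2\rho(\mathfrak u\cap\mathfrak p)$ is a bijection between the $(L\cap K)$-types and the $K$-types of parameter $\lambda$. It matches the signatures, hence the multiplicities, in $Y$ and in $X$.
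3. Suppose $\operatorname{Re}\langle\Lambda_Y+\rho(\mathfrak u),\alpha\rangle>0$ for all roots $\alpha$ of $\mathfrak h$ in $\mathfrak u$ (the *good range*). Then $X=\mathcal L(Y)$, and $X$ is unitary exactly when $Y$ is.

An element $\zeta\in V$ orthogonal to $\Delta(\mathfrak l)$ corresponds to a central element of $\mathfrak l$. The scalar by which it acts on $Y$ can be computed either from $\Lambda_Y$ or from an $(L\cap K)$-type in $\lambda+2P_{\mathfrak l\cap\mathfrak p}$. Hence

$$\langle\Lambda_Y,\zeta\rangle=\langle\lambda,\zeta\rangle.\tag{4.1}$$

**PROPOSITION 4.1.** *The bijection in* (2) *carries the spin-lowest types of $Y$ onto those of $X$, and*

$$\|X\|_{\rm spin}^2-\langle\Lambda_X,\Lambda_X\rangle=\|Y\|_{{\rm spin},L}^2-\langle\Lambda_Y,\Lambda_Y\rangle.$$

*In particular, the Dirac inequality $\|X\|_{\rm spin}^2\ge\langle\Lambda_X,\Lambda_X\rangle$ holds for $X$ if and only if it holds for $Y$.*

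*Proof.* By Theorem 0.3, the spin-lowest types of both modules have parameter $\lambda$. On types of that parameter, Corollary 2.4 says that the bijection adds the constant $2\langle\lambda,\rho(\mathfrak u)\rangle+|\rho(\mathfrak u)|^2$ to the squared spin norm. By (4.1) with $\zeta=\rho(\mathfrak u)$, this constant is $\langle\Lambda_X,\Lambda_X\rangle-\langle\Lambda_Y,\Lambda_Y\rangle$. $\square$

Now let $G$ be semisimple and $X$ unitary, and let $S$ be a spin module for $\mathfrak p$. The Dirac cohomology of $X$ is the kernel of the Dirac operator $D$ on $X\otimes S$. We need three standard facts.

- On a constituent of highest weight $\gamma$, the operator $D^2$ acts by the nonnegative scalar $|\gamma+\rho_c|^2-\langle\Lambda_X,\Lambda_X\rangle$, and $\ker D=\ker D^2$ [11].
- The weights $\{\mu-\rho_n(C)\}$ in (0.1) are highest weights of $E_\mu\otimes S$. The least value of $|\gamma+\rho_c|$ on $E_\mu\otimes S$ is $\|\mu\|_{\rm spin}$ ([12], [5]).
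- If $\gamma$ occurs in $\ker D$, then $\gamma+\rho_c$ is conjugate to $\Lambda_X$ under $W(\mathfrak g,\mathfrak h)$ (Huang and Pandžić [9]).

*Proof of Corollary* 0.4. Put $\lambda=\lambda_u(X)$. If $\lambda=0$, Theorem 0.3 gives the first alternative. Assume $\lambda\ne0$, so that $L\ne G$. By (3), it is enough to show that $Y$ is in the good range.

Let $\mu$ be spin-lowest, with dominant optimal vertex $s$, and put $y=\{\mu-s\}+\rho_c$. Since $\ker D\ne0$, the facts just listed show that $y$ is conjugate to $\Lambda_X=\Lambda_Y+\rho(\mathfrak u)$. By Theorems 0.3 and 2.2(c),

$$y\in\lambda+P_{\mathfrak g}^\lambda.$$

Lemma 1.2(a) shows that $y$ is positive on the roots of $\mathfrak h$ in $\mathfrak u$. So there is a positive system for $(\mathfrak g,\mathfrak h)$, containing those roots, for which $y$ and $\lambda$ are both dominant. In particular, $y$ maximizes $\langle\,\cdot\,,\lambda\rangle$ on its Weyl group orbit. By (1.1) and (4.1),

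$$\langle y,\lambda\rangle=|\lambda|^2+\langle\rho(\mathfrak u),\lambda\rangle=\langle\Lambda_X,\lambda\rangle,$$

so $\Lambda_X$ attains the same maximum.

Let $y'$ be the conjugate of $\Lambda_X$ under $W(\mathfrak l,\mathfrak h)$ that is dominant for $\mathfrak l$. If $y'$ were negative on a simple root in $\mathfrak u$, reflecting in that root would increase its pairing with $\lambda$, which is impossible. Thus $y'$ is dominant for $\mathfrak g$, and $y'=y$. Since $W(\mathfrak l,\mathfrak h)$ permutes the roots of $\mathfrak u$, the weight $\Lambda_X$ is positive on all of them. This is the good range. $\square$
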